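\documentclass[a4paper,12pt]{article}
\usepackage[left=3cm,right=3cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Circ}{\mathcal C}

\title{Coadjoint orbits on non-orientable surfaces\\ by the path method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Izosimov, Khesin, and Kirillov that circulation graphs classify generic coadjoint orbits of the area-preserving diffeomorphism group of a closed non-orientable surface. The proof does not rely on the orientable case, and it yields the classification of simple Morse pseudo-functions as a corollary.
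\end{abstract}

\tableofcontents

\section{Introduction}

Let $N$ be a closed connected non-orientable surface. Areas on $N$ are measured by a positive density $\rho$, and the diffeomorphisms preserving it form a group $\Diff_\rho(N)$. The regular dual of its Lie algebra is the space $\Omega^1(N)/d\Omega^0(N)$, on which the group acts by pull-backs. The orbits of this action matter in hydrodynamics, since the velocity of an ideal fluid, viewed as a coset $[\alpha]$, never leaves its orbit \cite{AK}.

For orientable surfaces, generic orbits were described by Izosimov, Khesin, and Mousavi \cite{IKM}. The non-orientable case was settled by Izosimov, Khesin, and Kirillov \cite{IKK}, see also \cite{Kirillov}. Their invariant is the Reeb graph of the vorticity $F=d\alpha/\rho$, regarded as a function on the orientation double cover. This graph carries an involution, a measure, and a function recording the circulations of $\alpha$ along the levels of $F$. Our purpose is to give a simpler proof of their result.

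\begin{theorem}{\bf (=Theorem \ref{thm:N})}
Passing from a coset to its circulation graph gives a bijection between simple Morse coadjoint orbits of $\Diff_\rho(N)$ and isomorphism classes of circulation graphs compatible with $(N,\rho)$.
\end{theorem}

The other classification theorem of \cite{IKK} then takes a few lines.

\begin{corollary}{\bf (=Corollary \ref{cor:functions})}
The $\Diff_\rho(N)$-orbits of simple Morse pseudo-functions are in bijection with isomorphism classes of measured Reeb graphs with involution compatible with $(N,\rho)$.
\end{corollary}

The proof in \cite{IKK}, which is the only one we know of, goes in the opposite order. It starts from the symplectic classification of Morse functions on orientable surfaces \cite[Theorem 3.11]{IKM}. The maps supplied by that theorem ignore the involution, and they are corrected by shear flows, a parity argument for integer cochains, and Dehn twists. A second argument, based on further results of \cite{IKM} and on twisted Poincar\'e duality, leads from functions to orbits. We replace all of this with two observations.

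First, \emph{there is no need to match the areas}. It is enough to match the two vorticities by an equivariant orientation-preserving diffeomorphism, which is easy. This gives two pairs $(\omega_0,\alpha_0)$ and $(\omega_1,\alpha_1)$ solving the linear equation $d\alpha=F\omega$ with the same $F$. One application of Moser's path method along the segment between them takes $[\alpha_1]$ to $[\alpha_0]$ and keeps $F$ fixed. The area forms then agree automatically, since $\omega=d\alpha/F$. The equation to be solved along the way is linear, so equivariance is achieved by averaging.

Second, \emph{over the edges of the graph the involution is given by a single formula}, $(q,\theta)\mapsto(\iota(q),\theta+\frac12)$, which visibly has no fixed points. The vertices come in pairs, so whatever is done at one vertex can be copied at its partner. This constructs the surface together with its involution directly from the graph.

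\begin{remark}
The individual tools are not new. The path method \cite{Moser} with vector fields tangent to the levels of a function goes back at least to Colin de Verdi\`ere and Vey \cite{CV}; see \cite[Section 2]{KM} and \cite[Section 2.1]{MV} for recent accounts. For a fixed area form, such fields are used in \cite{IKM,IKK} to change a coset by a cohomology class. Our deformation does these two jobs at once. The description of a saddle level by a cross and two strips is standard \cite{BF}. Lemma~\ref{lem:saddle} is classical \cite{GS,CV}. Proposition~\ref{prop:zero} is a linearized form of the theorem of Dufour, Molino, and Toulet \cite{DMT}, and a smooth analog of a lemma of Ilyashenko \cite{Il}. We prove all these statements in the form needed. We take for granted only textbook material: elementary Morse theory, de Rham's theorem, Borel's lemma, Whitney's lemma on even functions, the classification of surfaces, and Moser's theorem on densities.
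\end{remark}

Section~\ref{sec:graphs} recalls the invariants and describes the surface over the edges and vertices of the graph. Section~\ref{sec:zero} contains the analytic part of the argument, in which the involution plays no role. Both classifications are proved in Section~\ref{sec:orbits}.

\section{Geometry of simple Morse pseudo-functions}\label{sec:graphs}

\subsection{The orientation double cover}

Let $M$ be the orientation double cover of $N$, and let $I$ be its deck transformation. The density $\rho$ lifts to an area form $\omega$, which orients $M$. A function or form $\xi$ on $M$ is \emph{even} if $I^*\xi=\xi$ and \emph{odd} if $I^*\xi=-\xi$. To \emph{average} $\xi$ means to replace it by $\frac12(\xi+I^*\xi)$. The form $\omega$ is odd, forms on $N$ are the even forms on $M$, and \emph{pseudo-functions} on $N$ are the odd functions on $M$. Taking orientation-preserving lifts identifies $\Diff_\rho(N)$ with the group of diffeomorphisms of $M$ that preserve $\omega$ and commute with $I$.

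The \emph{vorticity} of an even $1$-form $\alpha$ is the odd function $F=d\alpha/\omega$. An odd function is \emph{simple Morse} if its critical points are non-degenerate and have distinct values. The same term applies to cosets and orbits with such a vorticity. Zero is then a regular value, because critical points on the zero level would come in pairs.

\subsection{Circulation graphs}

The following notions are those of \cite{IKM,IKK}.

\begin{definition}
A \emph{Reeb graph with involution} is a finite connected graph $\Gamma$ with vertices of valence $1$ or $3$, an involution $\iota$ of $\Gamma$, and a continuous function $f$ with $f\circ\iota=-f$. The function $f$ is required to be strictly monotone on edges, to have distinct non-zero values at vertices, and to have no local extrema at $3$-valent vertices.
\end{definition}

We use $f$ to parametrize and orient the edges, and we write $\Gamma^\circ$ for the union of open edges. Near a vertex $v$ put $z:=\pm(f-f(v))$. If $v$ is $1$-valent, the sign is chosen so that $z\geq0$. If $v$ is $3$-valent, it is chosen so that $z>0$ on two edges $e_1,e_2$ and $z<0$ on the third edge $e_0$. Let $U_v$ be the connected neighborhood of $v$ given by $|z|<\delta$. We always take $\delta$ so small that these neighborhoods are disjoint and contain no zeros of $f$.

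\begin{definition}
The graph is \emph{measured} if it carries an $\iota$-invariant measure $d\mu=T\,df$ which is \emph{log-smooth}. This means that $T$ is smooth and positive on open edges and up to $1$-valent vertices, while near each $3$-valent vertex
\begin{equation}\label{eq:log}
\begin{aligned}
T&=-a(z)\ln|z|+c_i(z) &&\text{on } e_i,\quad i=1,2,\\
T&=-2a(z)\ln|z|+c_1(z)+c_2(z) &&\text{on } e_0,
\end{aligned}
\end{equation}
where $a,c_1,c_2$ are smooth near $0$ and $a(0)>0$. The graph is \emph{compatible} with $(N,\rho)$ if $b_1(\Gamma)=b_1(N)$ and $\mu(\Gamma)=2\int_N\rho$, where $b_1$ is the first Betti number.
\end{definition}

Condition \eqref{eq:log} is the differentiated form of the usual one \cite[Section 3.1]{IK}. In the notation used there, $a=\psi'$ and $c_i=\eta_i'-\psi/z$.

\begin{definition}
A \emph{circulation graph} is a measured Reeb graph with involution, together with an $\iota$-invariant function $\Circ\colon\Gamma^\circ\to\R$ such that $d\Circ=f\,d\mu$ on each edge and the \emph{Kirchhoff rule} holds: at each vertex, the limits of $\Circ$ along incoming edges have the same sum as its limits along outgoing edges. Isomorphisms of graphs are required to preserve all the data present.
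\end{definition}

Let $F$ be an odd simple Morse function on $M$. By a \emph{level} we mean a connected component of a level set of $F$. The levels form a Reeb graph $\Gamma$, with projection $\pi\colon M\to\Gamma$, and $F$ and $I$ descend to $f$ and $\iota$. The push-forward $\mu$ of the area is log-smooth (see \cite{IKM} or Remark~\ref{rem:log} below). If $F$ has $n_1$ extrema and $n_3$ saddles, then both $N$ and $\Gamma$ have Euler characteristic $\frac12(n_1-n_3)$. Hence $b_1(\Gamma)=b_1(N)$, and the graph is compatible with $(N,\rho)$.

Orient regular levels as boundaries of the sets $\{F\leq\mathrm{const}\}$. For any primitive $\alpha$ of $F\omega$ put
\[
\Circ_\alpha(q):=\oint_{\pi^{-1}(q)}\alpha,\qquad q\in\Gamma^\circ.
\]
By Stokes' formula, $\Circ_\alpha$ satisfies $d\Circ_\alpha=f\,d\mu$ and the Kirchhoff rule. The involution $I$ reverses both the orientation of $M$ and the sign of $F$. It therefore preserves the orientation of levels, and
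\begin{equation}\label{eq:even}
\Circ_{I^*\alpha}=\Circ_\alpha\circ\iota.
\end{equation}
Thus a simple Morse coset on $N$ defines a compatible circulation graph, whose isomorphism class depends only on the orbit.

\subsection{Models over edges and vertices}

Our model over the edges is the union of cylinders
\begin{equation}\label{eq:P}
P:=\Gamma^\circ\times\R/\Z,\qquad I(q,\theta):=\big(\iota(q),\,\theta+\tfrac12\big),
\end{equation}
oriented by $df\wedge d\theta$. The models over the sets $U_v$ will be called \emph{blocks}. For a $1$-valent vertex, the block is the disk $z=x^2+y^2<\delta$, oriented by $dx\wedge dy$.

For a $3$-valent vertex, take $r>0$ with $\delta<r^2$ and consider the cross
\[
K:=\{|x|\leq r,\ |y|\leq r,\ |xy|<\delta\},\qquad z=xy,\qquad Z:=y\partial_y-x\partial_x.
\]
A trajectory of $Z$ with $z\neq0$ enters $K$ through a side $x=\pm r$ and leaves it through a side $y=\pm r$ after time $\ln(r^2/|z|)$. Given smooth positive functions $\ell_1,\ell_2$, attach to $K$ two strips $S_i:=\{|z|<\delta,\ 0\leq t\leq\ell_i(z)\}$, so that $z$ and $Z$ continue smoothly as $z$ and $\partial_t$. The strip $S_1$ leads from the side $y=r$ to the side $x=r$, and $S_2$ leads from $y=-r$ to $x=-r$, see Figure~\ref{fig:block}. The resulting block is oriented by the area form $\sigma$ with $i_Z\sigma=-dz$, which equals $dx\wedge dy$ on $K$ and $dz\wedge dt$ on the strips. For each $z>0$ there are two closed trajectories, and we project the one through $S_i$ to the edge $e_i$. For each $z<0$ there is a single one, which passes through both strips and is projected to $e_0$.

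\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.7]
\foreach \ang in {0,90,180,270}{
  \draw[rotate=\ang] plot[domain=0.3:1.5,samples=40] (\x,{0.45/\x});
  \draw[rotate=\ang,densely dotted] (1.5,-0.3)--(1.5,0.3);
}
\foreach \ang in {0,180}{
  \draw[rotate=\ang] (0.3,1.5) arc (180:-90:1.2);
  \draw[rotate=\ang] (-0.3,1.5) arc (180:-90:1.8);
  \draw[rotate=\ang,thick] (0,0)--(0,1.5) arc (180:-90:1.5) -- (0,0);
  \draw[rotate=\ang,thick,->] (0,0)--(0,1.1);
}
\node at (3.4,3.1) {$S_1$};
\node at (-3.4,-3.1) {$S_2$};
\node at (-1.1,1.1) {$K$};
\end{tikzpicture}
\caption{The block over a $3$-valent vertex. The thick curve is the critical level.}\label{fig:block}
\end{figure}

\begin{lemma}\label{lem:models}
Let $F$ be an odd simple Morse function on $M$. The following identifications can be made by orientation-preserving diffeomorphisms commuting with the projections to $\Gamma$.
\begin{enumerate}[(i)]
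\item The surface $\pi^{-1}(\Gamma^\circ)$ with its involution is the model \eqref{eq:P}.
\item For small $\delta$, the surface $\pi^{-1}(U_v)$ is a block. At a $3$-valent vertex one can take any sufficiently small $r$, and then any sufficiently large constant for $\ell_1=\ell_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Fix an $I$-invariant metric. Over an open edge $e$, choose a coordinate $\theta\in\R/\Z$ on one level and extend it as a constant along the gradient lines of $F$. Changing the sign of $\theta$ if necessary, we get a positive trivialization of $\pi^{-1}(e)$. If $\iota(e)\neq e$, define $\theta$ over $\iota(e)$ by the rule $\theta\circ I=\theta+\frac12$. If $\iota(e)=e$, start from the level $C$ over $e$ on which $F=0$. Since $C\to C/I$ is a connected double cover of a circle, the same rule can be arranged on $C$. It then holds over all of $e$, because $I$ permutes the gradient lines.

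(ii) The Morse lemma gives a positive chart in which $z=x^2+y^2$ or $z=xy$. In the first case we are done. In the second, take $r$ so that the chart contains the square $|x|,|y|\leq r$. Choose a positive area form $\sigma$ on $M$ equal to $dx\wedge dy$ near the square, and extend $Z$ by $i_Z\sigma=-dz$. The critical level is compact and contains only one zero of $Z$. Outside the square it therefore consists of two arcs, each leading from a side $y=\pm r$ to a side $x=\pm r$. Nearby trajectories sweep out two strips, with $z$ and the time $t$ as coordinates. The side $y=r$ is joined to $x=r$, since otherwise there would be only one circle for each $z>0$. Replacing $(x,y)$ by $(-x,-y)$ if necessary, we match the strip $S_i$ with the edge $e_i$. Finally, let $\chi(t)\geq0$ be a bump function of integral one supported away from the ends of $S_i$. Multiplying $\sigma$ on $S_i$ by $1+k(z)\chi(t)$ increases $\ell_i$ by any prescribed smooth function $k\geq0$.
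\end{proof}

\section{One-forms with zero circulation}\label{sec:zero}

\subsection{A linear equation near a saddle}

A smooth function is called \emph{flat} if its Taylor series at the origin vanishes.

\begin{lemma}\label{lem:saddle}
Every $u\in C^\infty(\R^2)$ can be written as $u=a(xy)+Zh$ with smooth $a$ and $h$, where $Z=y\partial_y-x\partial_x$. If $u$ is flat, one can take $a=0$.
\end{lemma}

\begin{proof}
Since $Z(x^jy^k)=(k-j)x^jy^k$, the equation is solvable in formal series. By Borel's lemma every formal series is the Taylor series of a smooth function, so it remains to treat flat $u$. Using a partition of unity in the polar angle, write $u=u_1+u_2$, where $u_1$ is supported in $|y|\leq2|x|$ and $u_2$ is supported in $|x|\leq2|y|$. Both summands are smooth and flat. Put
\[
h(x,y):=\int_0^\infty\big(u_2(e^tx,e^{-t}y)-u_1(e^{-t}x,e^ty)\big)\,dt.
\]
Whenever the argument of $u_j$ in this formula lies in the support of $u_j$, its norm is at most $3e^{-t}|(x,y)|$. By flatness, the integrand and all its derivatives in $x,y$ decay faster than any exponential in $t$, locally uniformly in $(x,y)$. So $h$ is smooth. Applying $Z$ to the integrand gives $-\frac{d}{dt}\big(u_2(e^tx,e^{-t}y)+u_1(e^{-t}x,e^ty)\big)$, whence $Zh=u$.
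\end{proof}

\subsection{Primitives along the levels}

\begin{proposition}\label{prop:zero}
Let $F$ be an odd simple Morse function on $M$, and let $\beta$ be a $1$-form with zero integral over every regular level. Then $\beta=dh+g\,dF$ for some smooth functions $h$ and $g$.
\end{proposition}

\begin{proof}
It suffices to find $h$ such that $\beta-dh$ vanishes along the levels. Indeed, then $\beta-dh=g\,dF$ away from the critical points. Near a critical point write $\beta-dh=A\,dx+B\,dy$, so that $AF_y=BF_x$. Since $F_x,F_y$ are local coordinates, $A$ vanishes on the curve $F_x=0$, and $g=A/F_x$ extends smoothly.

Moreover, it suffices to find $h$ over each open edge and each $U_v$. Such local solutions are patched by a partition of unity on $\Gamma$ which is smooth on the edges and constant near the vertices, since its pull-back to $M$ is smooth and constant along the levels.

Over an edge, and over a neighborhood of a $1$-valent vertex, the levels are the orbits of a smooth action $\phi_t$ of $\R/\Z$. Let $Y$ be its generator. The function $u:=\beta(Y)$ has zero mean on each orbit, so integration by parts shows that $h:=\int_0^1t\,(u\circ\phi_t)\,dt$ satisfies $Yh=u$.

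Now consider the block over a $3$-valent vertex, and put $u:=\beta(Z)$. By Lemma~\ref{lem:saddle}, after subtracting an exact form from $\beta$ we have $u=a(z)$ near $K$. Let $p_i(z):=\int_0^{\ell_i}u\,dt$ be the integral of $\beta$ across $S_i$, which is smooth for $|z|<\delta$. The integrals of $\beta$ over the levels are
\begin{equation}\label{eq:periods}
\oint u\,dt=
\begin{cases}
a(z)\ln(r^2/|z|)+p_i(z)&\text{on } e_i,\quad i=1,2,\\
2a(z)\ln(r^2/|z|)+p_1(z)+p_2(z)&\text{on } e_0,
\end{cases}
\end{equation}
and they all vanish. By the first line, $a(z)\ln z$ is smooth up to $z=0$. No smooth function is asymptotic to $cz^k\ln z$ with $c\neq0$, so $a$ is flat. By the second part of Lemma~\ref{lem:saddle} we may thus assume that $a=0$. Then \eqref{eq:periods} says that $p_1=0$ for $z\geq0$, and that $p_2=-p_1$ for all $z$.

Define $h$ on $K$ to be $p_1(xy)$ in the quadrant $x>0>y$, and zero elsewhere. This function is smooth because $p_1$ is flat, and $Zh=0=u$ on $K$. Its values at the beginning and at the end of $S_1$ are $0$ and $p_1(z)$. For $S_2$ they are $p_1(z)$ and $0$. In both cases the increment equals the integral of $\beta$ across the strip. Hence integrating $Zh=u$ along the strips extends $h$ smoothly to the whole block.
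\end{proof}

\begin{remark}\label{rem:log}
The same computation shows that the push-forward of the area is log-smooth. Formula \eqref{eq:periods} applies to any smooth function $u$, with $a(0)=u(0)$, since a term $Zh$ does not contribute to $\oint u\,dt$. For $u=\omega/\sigma$ this integral is $T$, which gives \eqref{eq:log}. At an extremum, $T(z)$ is a positive constant times the mean of $\omega/(dx\wedge dy)$ over the circle of radius $\sqrt z$. This is a smooth even function of the radius, and hence a smooth function of $z$ by Whitney's lemma \cite{Whitney}.
\end{remark}

\section{Classification of orbits and pseudo-functions}\label{sec:orbits}

\subsection{Proof of the classification of orbits}

\begin{theorem}[\cite{IKK}]\label{thm:N}
Let $\rho$ be a positive density on a closed connected non-orientable surface $N$. Passing from a coset to its circulation graph gives a bijection between simple Morse coadjoint orbits of $\Diff_\rho(N)$ and isomorphism classes of circulation graphs compatible with $(N,\rho)$.
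\end{theorem}

We have seen that this map is well defined. Its injectivity and surjectivity are the two parts of the following statement about the double cover $(M,I,\omega)$.

\begin{theorem}\label{thm:M}
\leavevmode
\begin{enumerate}[(i)]
\item Let $\alpha,\alpha'$ be even $1$-forms with simple Morse vorticities. Every isomorphism from the circulation graph of $\alpha$ to that of $\alpha'$ is induced by a diffeomorphism $\Phi$ commuting with $I$, such that $\Phi^*\omega=\omega$ and $\Phi^*\alpha'-\alpha$ is the differential of an even function.
\item Every circulation graph compatible with $(N,\rho)$ is isomorphic to the graph of an even $1$-form with simple Morse vorticity.
\end{enumerate}
\end{theorem}

\begin{proof}
Steps 1 and 2 prove part (i), and Steps 3 and 4 prove part (ii).

\smallskip
\emph{Step 1: matching the vorticities.} Identify the two graphs by the given isomorphism, so that we have two projections $\pi,\pi'\colon M\to\Gamma$. We construct an orientation-preserving diffeomorphism $\Psi$ which commutes with $I$ and satisfies $\pi'\circ\Psi=\pi$.

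By Lemma~\ref{lem:models}(i), over $\Gamma^\circ$ both projections are identified with the model $P$, and we start with the identity map of $P$. Let $v$ be a vertex with $f(v)>0$. By Lemma~\ref{lem:models}(ii), the two preimages of $U_v$ are identified with the same block, and hence with each other. Over $U_v\setminus\{v\}$ this identification reads $(q,\theta)\mapsto(q,\psi(q,\theta))$ in the model $P$, where $\psi$ is a real-valued lift with $\partial_\theta\psi>0$ and $\psi(q,\theta+1)=\psi(q,\theta)+1$. Both conditions are convex. So if $\chi\colon U_v\to[0,1]$ is a compactly supported cut-off function equal to $1$ near $v$, then
\[
(q,\theta)\mapsto\big(q,\ \chi(q)\psi(q,\theta)+(1-\chi(q))\theta\big)
\]
is a diffeomorphism. It extends across the critical level and is the identity of $P$ near the ends of $U_v$. Let $\Psi$ be this map over each such $U_v$, its conjugate by $I$ over $\iota(U_v)$, and the identity of $P$ elsewhere.

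\smallskip
\emph{Step 2: the path method.} Let $F=f\circ\pi$ be the vorticity of $\alpha$. For $0\leq t\leq1$ put
\[
\alpha_t:=(1-t)\alpha+t\Psi^*\alpha',\qquad \omega_t:=(1-t)\omega+t\Psi^*\omega.
\]
The forms $\alpha_t$ are even, the forms $\omega_t$ are odd area forms, and $d\alpha_t=F\omega_t$. Since $\alpha_0$ and $\alpha_1$ have the same circulations, Proposition~\ref{prop:zero} gives $\alpha_1-\alpha_0=dh+g\,dF$.

Differentiating, we get $dg\wedge dF=F(\omega_1-\omega_0)$. So $g$ is constant on each circle of the regular level set $F=0$. Choose a function $k$ on $\Gamma$, smooth on the edges and zero near the vertices, whose derivative $dk/df$ takes these constant values at the zeros of $f$. After adding $k\circ\pi$ to $h$, we may assume that $g$ vanishes on $F=0$. Then
\begin{equation}\label{eq:main}
\alpha_1-\alpha_0=dh+GF\,dF
\end{equation}
with a smooth function $G$. The forms $\alpha_1-\alpha_0$ and $F\,dF$ are even, so by averaging we make $h$ and $G$ even.

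Define a vector field $V_t$ by $i_{V_t}\omega_t=-G\,dF$. It is $I$-invariant and annihilates $F$. Hence its flow $\Phi_t$ commutes with $I$ and preserves each level. By \eqref{eq:main} and Cartan's formula,
\[
\frac{d}{dt}\Phi_t^*\alpha_t
=\Phi_t^*\big(\alpha_1-\alpha_0+F\,i_{V_t}\omega_t+d(\alpha_t(V_t))\big)
=d\,\Phi_t^*\big(h+\alpha_t(V_t)\big).
\]
Therefore $\Phi_1^*\alpha_1-\alpha_0$ is the differential of an even function. Applying $d$ gives $F\,\Phi_1^*\omega_1=F\omega_0$. Since $F\neq0$ on a dense set, $\Phi_1^*\omega_1=\omega_0$. So $\Phi:=\Psi\circ\Phi_1$ has all the properties required in (i).

\smallskip
\emph{Step 3: realizing the measure.} Let $(\Gamma,\iota,f,\mu)$ be a measured Reeb graph with involution compatible with $(N,\rho)$. We show that it is the graph of an odd simple Morse function on $M$. Equip the model $P$ with the odd area form $T\,df\wedge d\theta$, whose push-forward is $\mu$.

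Over each vertex $v$ with $f(v)>0$ there is a block with an area form whose push-forward is also $\mu$. If $v$ is $1$-valent, take the disk with a suitable constant multiple of $T(z)\,dx\wedge dy$. If $v$ is $3$-valent, then in the notation of \eqref{eq:log} take the form $a(z)\sigma$ on the block with
\[
\ell_i(z):=\frac{c_i(z)}{a(z)}-\ln r^2,
\]
where $r$ and $\delta$ are so small that $a$ and $\ell_i$ are positive. The density of the push-forward is $a(z)$ times the period of $Z$. On $e_i$ this is $a(z)\big(\ln(r^2/|z|)+\ell_i(z)\big)$, and on $e_0$ it is the sum of these two expressions, in agreement with \eqref{eq:log}.

Let $F$ be the pull-back of $f$ to the block. Over each component of $U_v\setminus\{v\}$, let $\tau$ be the time along the Hamiltonian flow of $F$, counted from a smooth section. The area form is $dF\wedge d\tau$, so the period of the flow is $T$. In the angle coordinate $\theta:=\tau/T$ the form becomes $T\,dF\wedge d\theta$. Use these coordinates to glue the block to $P$. Over $\iota(v)$ glue in a second copy of the block, with the signs of $F$ and of the area form reversed, by composing the gluing map with $I$.

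The result is a closed connected surface $M'$ with an area form. The involution of $P$ extends to it by exchanging the two copies of each block. This extension has no fixed points and reverses the area form, and $F$ is an odd simple Morse function with the prescribed measured graph. That graph is compatible with both $M'/I$ and $N$. So these two non-orientable surfaces have the same first Betti number, which makes them diffeomorphic, and the same area. By Moser's theorem \cite{Moser,BMPR}, two positive densities of equal total mass on a closed connected manifold are related by a diffeomorphism. Passing to double covers, we identify $M'$, its involution, and its area form with $(M,I,\omega)$.

\smallskip
\emph{Step 4: realizing the circulation.} Let $F$ be any odd simple Morse function on $M$, and let $\Circ$ make its measured graph into a circulation graph. We find an even primitive $\alpha$ of $F\omega$ with $\Circ_\alpha=\Circ$.

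Let $W_v$ be the union of a vertex $v$ and the adjacent open edges. Its preimage is an open disk or an open pair of pants, so $F\omega$ has a primitive $\alpha_v$ there. The difference $\Circ_{\alpha_v}-\Circ$ is constant on each edge of $W_v$ and obeys the Kirchhoff rule at $v$. For a disk it is therefore zero. For a pair of pants, the levels over $e_1$ and $e_2$ form a basis of the first homology. By adding a closed form to $\alpha_v$ we make the difference zero on $e_1$ and $e_2$, and hence also on $e_0$.

Over an edge joining $v$ to $w$, the form $\alpha_w-\alpha_v$ is a closed form on a cylinder with zero period, so it is exact, say $dh$. There we interpolate by $\alpha_v+d(\chi(F)h)$, where $\chi$ equals $0$ near $f(v)$ and $1$ near $f(w)$. This gives a global primitive $\alpha$ of $F\omega$ with $\Circ_\alpha=\Circ$. Since $F\omega$ is even and $\Circ$ is $\iota$-invariant, \eqref{eq:even} shows that both properties survive averaging. Together with Step 3, this proves (ii).
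\end{proof}

\subsection{Pseudo-functions}

\begin{corollary}[\cite{IKK}]\label{cor:functions}
The $\Diff_\rho(N)$-orbits of simple Morse pseudo-functions are in bijection with isomorphism classes of measured Reeb graphs with involution compatible with $(N,\rho)$. Moreover, every isomorphism between the graphs of two such pseudo-functions $F,F'$ is induced by some $\Phi\in\Diff_\rho(N)$ with $\Phi^*F'=F$.
\end{corollary}

\begin{proof}
Every compatible graph occurs by Step 3, so only the last claim needs proof. The form $F\omega$ is even and $I$ reverses orientation, so $\int_MF\omega=0$. Hence $F\omega$ has a primitive $\alpha$, which we make even by averaging. Transport $\Circ_\alpha$ to the graph of $F'$ by the given isomorphism, and use Step 4 to realize it by an even primitive $\alpha'$ of $F'\omega$. The diffeomorphism provided by Theorem~\ref{thm:M}(i) preserves $\omega$ and pulls $d\alpha'$ back to $d\alpha$. Therefore it pulls $F'$ back to $F$.
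\end{proof}

\begin{thebibliography}{99}
\addcontentsline{toc}{section}{References}

\bibitem{AK}
V.~Arnold and B.~Khesin.
\newblock {\em Topological methods in hydrodynamics}.
\newblock Springer, 1998; second edition, 2021.

\bibitem{BF}
A.~Bolsinov and A.~Fomenko.
\newblock {\em Integrable Hamiltonian systems: geometry, topology, classification}.
\newblock Chapman \& Hall/CRC, 2004.

\bibitem{BMPR}
M.~Bruveris, P.~Michor, A.~Parusi\'nski, and A.~Rainer.
\newblock Moser's theorem on manifolds with corners.
\newblock {\em Proceedings of the American Mathematical Society}, 146(11):4889--4897, 2018.

\bibitem{CV}
Y.~Colin de Verdi\`ere and J.~Vey.
\newblock Le lemme de Morse isochore.
\newblock {\em Topology}, 18:283--293, 1979.

\bibitem{DMT}
J.-P.~Dufour, P.~Molino, and A.~Toulet.
\newblock Classification des syst\`emes int\'egrables en dimension 2 et invariants des mod\`eles de Fomenko.
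\newblock {\em Comptes Rendus de l'Acad\'emie des Sciences, S\'erie I}, 318:949--952, 1994.

\bibitem{GS}
V.~Guillemin and D.~Schaeffer.
\newblock On a certain class of Fuchsian partial differential equations.
\newblock {\em Duke Mathematical Journal}, 44:157--199, 1977.

\bibitem{Il}
Yu.~Ilyashenko.
\newblock The origin of limit cycles under perturbation of the equation $dw/dz=-R_z/R_w$, where $R(z,w)$ is a polynomial.
\newblock {\em Mathematics of the USSR-Sbornik}, 7:353--364, 1969.

\bibitem{IK}
A.~Izosimov and B.~Khesin.
\newblock Classification of Casimirs in 2D hydrodynamics.
\newblock {\em Moscow Mathematical Journal}, 17(4):699--716, 2017.

\bibitem{IKK}
A.~Izosimov, B.~Khesin, and I.~Kirillov.
\newblock Coadjoint orbits of area-preserving diffeomorphisms of non-orientable surfaces.
\newblock {\em arXiv:2304.09354}, 2023.

\bibitem{IKM}
A.~Izosimov, B.~Khesin, and M.~Mousavi.
\newblock Coadjoint orbits of symplectic diffeomorphisms of surfaces and ideal hydrodynamics.
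\newblock {\em Annales de l'Institut Fourier}, 66(6):2385--2433, 2016.

\bibitem{Kirillov}
I.~Kirillov.
\newblock {\em Coadjoint orbits of symplectomorphism groups of surfaces}.
\newblock PhD thesis, University of Toronto, 2024.

\bibitem{KM}
E.~Kudryavtseva and N.~Martynchuk.
\newblock $C^\infty$ symplectic invariants of parabolic orbits and flaps in integrable Hamiltonian systems.
\newblock {\em arXiv:2110.13758}, 2021.

\bibitem{MV}
N.~Martynchuk and S.~V\~u Ng\d{o}c.
\newblock On the symplectic geometry of $A_k$ singularities.
\newblock {\em arXiv:2305.01814}, 2023.

\bibitem{Moser}
J.~Moser.
\newblock On the volume elements on a manifold.
\newblock {\em Transactions of the American Mathematical Society}, 120:286--294, 1965.

\bibitem{Whitney}
H.~Whitney.
\newblock Differentiable even functions.
\newblock {\em Duke Mathematical Journal}, 10:159--160, 1943.

\end{thebibliography}
\end{document}
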